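\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[letterpaper,margin=1.4in]{geometry}

\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}~}
\newcommand{\done}{\hfill$\square$\par\medskip}
\newcommand{\sect}[1]{\bigskip\begin{center}\textbf{#1}\end{center}}

\begin{document}

\title{A diagonal argument shows that the class of ordinals
is not definably weakly compact}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Enayat and Hamkins proved that three forms of weak compactness for $\Ord$
fail for definable classes in every model of $\ZFC$. We give a short proof
from reflection, the Tarski--Vaught test, and Cantor's diagonal argument.
It constructs no extension of the universe, has no division into cases, and
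does not use choice.

\head{Theorem A.}\textit{Every model $\M$ of $\ZF$ carries the following
objects, each definable without parameters.}

\head{(1)}\textit{An $\Ord$-tree none of whose cofinal branches is
$\M$-definable.}

\head{(2)}\textit{A coloring $f:[\Ord]^2\to 2$ that has no $\M$-definable
monochromatic proper class.}

\head{(3)}\textit{An $\mathcal L_{\infty,\omega}$-theory of size $\Ord$ that
has no $\M$-definable model, although each of its set-sized subtheories has
a model in $\M$.}

\medskip\noindent
Since the coloring in (2) is on pairs of ordinals, it also answers a question
raised by Enayat and Hamkins.
\end{abstract}

\sect{1.~Introduction \& Preliminaries}

The class of ordinals resembles an inaccessible cardinal, and one may ask
whether it can also resemble a weakly compact one. Enayat and Hamkins
\cite[Theorem A]{EH} showed that in $\ZFC$ it never does, if only definable
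classes are allowed. We reprove their theorem in the stronger form stated in
the abstract. Section 2 constructs the tree, and Section 3 obtains the
coloring and the theory from it. The other two theorems of \cite{EH}, on
$\Diamond_{\Ord}$ and on spartan models of class theory, do not depend on this
one and are not treated here.

The proof in \cite{EH} distinguishes two kinds of models. If there is no
definable global well-ordering, it uses a tree of choice functions. If there
is one, it uses a tree of theories, a variant of the trees of Enayat
\cite{E01}. A definable branch through that tree yields a directed system of
Skolem hulls, whose limit is a proper conservative $\Sigma_3$-elementary end
extension of the universe. Such extensions are then ruled out by a separate
theorem, building on Kaufmann \cite{K} and Enayat \cite{E84}. That theorem
again has two cases, the harder one being where a certain hull has no least
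new ordinal.

Our tree is a relative of this tree of theories. The difference is that we
apply reflection to the supposed branch at the outset. What remains is a
question about two sets $\V_\alpha\subseteq\V_\beta$, and for these the
required least ordinal exists automatically.

\head{1.1.~Conventions.}We reason in $\ZF$, that is, inside an arbitrary,
possibly ill-founded, model $\M$ of $\ZF$. A class is \emph{definable} if it
is defined by a standard formula, with parameters allowed. Assertions about
all definable classes are thus schemes. Definability in a \emph{set}
structure is the internal notion, with formulae coded by natural numbers.

Limit ordinals are nonzero, and $\rho$ is the rank function. If $\beta$ is a
limit ordinal, then $\V_\beta$ contains all formulae and is closed under
ordered pairs. Also, $\rho\upharpoonright\V_\beta$ is definable in
$(\V_\beta,\in)$ without parameters, since $\V_\beta$ contains
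$\langle\V_\xi:\xi\le\gamma\rangle$ for every $\gamma<\beta$ and computes power
sets correctly.

\head{1.2.~Definitions.}

\head{(a)}For ordinals $\alpha\le\beta$, $\Def(\beta,\alpha)$ is the set of
subsets of $\V_\beta$ that are definable in $(\V_\beta,\in)$ with parameters
from $\V_\alpha$. If $\alpha$ and $\beta$ are limits, pairing reduces the
parameters to a single one.

\head{(b)}An \emph{$\Ord$-tree} is a well-founded class tree of height $\Ord$
whose levels are sets. A \emph{cofinal branch} is a chain that meets every
level.

\head{(c)}As in \cite{EH}, $\mathcal L_{\infty,\omega}$ admits the conjunction
and the disjunction of any set of sentences. A theory has \emph{size $\Ord$}
if it is in definable bijection with $\Ord$. A structure is \emph{definable}
if its universe and the assignment of interpretations to its symbols are
definable.

\medskip
We use two textbook facts; see \cite[Chapter 12]{J}.

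\head{1.3.~Tarski--Vaught test.}\textit{If $0<\alpha\le\eta$ and every nonempty
member of $\Def(\eta,\alpha)$ meets $\V_\alpha$, then
$(\V_\alpha,\in)\preceq(\V_\eta,\in)$.}

\head{1.4.~Reflection.}\textit{For every definable class $A$ there is a limit
ordinal $\alpha$ such that $A\cap\V_\alpha\in\Def(\alpha,\alpha)$.}

\medskip\noindent
For 1.4, take a limit $\alpha$ such that $\V_\alpha$ contains the parameters
of $A$ and reflects the formula defining $A$.

\sect{2.~A definable tree with no definable cofinal branch}

The main result of this section is Theorem 2.4. We first show that passing
from $\V_\alpha$ to a higher rank loses no definable subset of $\V_\alpha$,
even if no new parameters are allowed.

\head{2.1.~Lemma.}\textit{Let $\alpha\le\beta$ be limit ordinals. Every
$X\in\Def(\alpha,\alpha)$ has the form $Y\cap\V_\alpha$ for some
$Y\in\Def(\beta,\alpha)$.}

\head{Proof.}Let $\eta\ge\alpha$ be least such that
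$\V_\eta\in\Def(\beta,\alpha)$. It exists and is at most $\beta$, since
$x=x$ defines $\V_\beta$. Relativizing formulae to $\V_\eta$ shows that
\[
\Def(\eta,\alpha)\subseteq\Def(\beta,\alpha).
\]
Let $Z\in\Def(\eta,\alpha)$ be nonempty, and let $\xi$ be the least rank of an
element of $Z$. Then $\xi<\eta$, and
\[
\V_\xi=\{x\in\V_\beta:\forall z\in Z\ \ \rho(x)<\rho(z)\}
\in\Def(\beta,\alpha).
\]
The minimality of $\eta$ gives $\xi<\alpha$, so $Z$ meets $\V_\alpha$. Hence
$(\V_\alpha,\in)\preceq(\V_\eta,\in)$ by 1.3. Let $Y$ be the set defined in
$\V_\eta$ by the formula and parameters that define $X$ in
$\V_\alpha$.\footnote{The device of taking a least new definable ordinal and
applying the Tarski--Vaught test is not ours. It appears, for end extensions
of models of $\ZFC$, in Case (a) of the proof of \cite[Theorem 2.1]{EH}, which
draws on \cite{K} and \cite{E84}. For a choice-free treatment of end
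extensions, see Enayat \cite[Section 4]{E24}.}\done

\head{2.2.~Definition.}For a limit ordinal $\beta$, the \emph{diagonal set} of
$\V_\beta$ is
\[
D_\beta:=\{\langle\varphi,a\rangle\in\V_\beta:
(\V_\beta,\in)\models\neg\varphi(\langle\varphi,a\rangle,a)\},
\]
where $\varphi=\varphi(x,y)$ ranges over the formulae of set theory. For any
ordinal $\alpha$, put
\[
T_\alpha:=\{D_\beta\cap\V_\alpha:\beta\ge\alpha\text{ is a limit ordinal}\}.
\]
The nodes of the tree $\tau$ are the pairs $(\alpha,s)$ with $s\in T_\alpha$,
and
\[
(\alpha,s)\le_\tau(\alpha',s')\quad\text{iff}\quad
\alpha\le\alpha'\text{ and }s=s'\cap\V_\alpha .
\]

\head{2.3.~Lemma.}\textit{If $\alpha\le\beta$ are limit ordinals, then
$D_\beta\cap\V_\alpha\notin\Def(\alpha,\alpha)$.}

\head{Proof.}Otherwise Lemma 2.1 gives a formula $\varphi$ and a parameter
$a\in\V_\alpha$ such that for all $x\in\V_\alpha$,
\[
x\in D_\beta\quad\text{iff}\quad(\V_\beta,\in)\models\varphi(x,a).
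\]
At $x=\langle\varphi,a\rangle$, which lies in $\V_\alpha$, this contradicts
the definition of $D_\beta$.\done

\head{2.4.~Theorem.}\textit{$\tau$ is an $\Ord$-tree with no definable cofinal
branch.}

\head{Proof.}The predecessors of a node $(\alpha,s)$ are the pairs
$(\xi,s\cap\V_\xi)$ for $\xi<\alpha$, all of which are nodes. So level
$\alpha$ of $\tau$ is $\{\alpha\}\times T_\alpha$. It is nonempty, and it is a
set because $T_\alpha\subseteq\mathcal P(\V_\alpha)$.

Suppose that $\{(\alpha,s_\alpha):\alpha\in\Ord\}$ is a definable cofinal
branch. Then $A:=\bigcup_\alpha s_\alpha$ is definable, and
$A\cap\V_\alpha=s_\alpha\in T_\alpha$ for every $\alpha$. By 1.4,
$s_\alpha\in\Def(\alpha,\alpha)$ for some limit $\alpha$. This contradicts
Lemma 2.3.\done

\head{2.5.~Remark.}Lemmas 2.1 and 2.3 are single theorems of $\ZF$, and
reflection is applied only to the standard formula defining $A$. Hence the
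argument proves Theorem A(1) for all models of $\ZF$, including the
$\omega$-nonstandard ones, with the same parameter-free definition of $\tau$
in each.

\sect{3.~Consequences for partitions and infinitary compactness}

We now deduce parts (2) and (3) of Theorem A. Like the proofs in
\cite[Section 3]{EH}, ours adapt classical arguments about weakly compact
cardinals; see \cite[Chapters 9 and 17]{J}. In particular, the coloring is of
Sierpi\'nski's kind, comparing a well-ordering with a lexicographic ordering.
Choice is unnecessary because each node of $\tau$ comes from some $D_\beta$,
and so can be labelled by an ordinal.

\head{3.1.~Theorem.}\textit{There is a coloring $f:[\Ord]^2\to2$, definable
without parameters, that has no definable monochromatic proper class.}

\head{Proof.}Since $\xi\mapsto\omega\cdot(1+\xi)$ enumerates the limit
ordinals, it suffices to color pairs of limit ordinals. For a limit $\beta$
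and any ordinal $\alpha$, let
\[
m_\beta(\alpha):=\text{the least limit }\gamma\text{ such that }
D_\gamma\cap\V_\alpha=D_\beta\cap\V_\alpha .
\]
For limits $\beta$ and $\gamma$ we then have
\[
m_\beta\upharpoonright(\alpha+1)=m_\gamma\upharpoonright(\alpha+1)
\quad\text{iff}\quad D_\beta\cap\V_\alpha=D_\gamma\cap\V_\alpha .
\tag{$*$}
\]
For limits $\beta<\gamma$, let $f(\{\beta,\gamma\})=0$ if $m_\beta$ and
$m_\gamma$ differ and $m_\beta$ is smaller at the first point of difference.
Otherwise let $f(\{\beta,\gamma\})=1$.

Suppose that $H$ is a definable monochromatic proper class. Then
$\beta\mapsto m_\beta$ is weakly monotone on $H$ for the lexicographic order.
Fix $\alpha$, and partition $H\setminus\alpha$ into the classes
\[
H_s:=\{\beta\in H\setminus\alpha:D_\beta\cap\V_\alpha=s\}
\qquad(s\in T_\alpha).
\]
A sequence lying lexicographically between two others shares all their common
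initial segments. So, by $(*)$, each $H_s$ is convex in $H$. As $T_\alpha$ is
a set, replacement implies that some $H_s$ is unbounded, and this $H_s$ is
therefore a final segment of $H$.

Thus for each $\alpha$ there is a unique $s_\alpha\in T_\alpha$ such that
$D_\beta\cap\V_\alpha=s_\alpha$ for all sufficiently large $\beta\in H$. Given
$\alpha\le\alpha'$, a $\beta\in H$ large enough for both shows that
$s_\alpha=s_{\alpha'}\cap\V_\alpha$. Hence
$\{(\alpha,s_\alpha):\alpha\in\Ord\}$ is a definable cofinal branch of $\tau$,
contrary to Theorem 2.4.\done

\head{3.2.~Remark.}The coloring of \cite[Theorem 3.4]{EH} is on pairs of
transfinite binary sequences. It is transferred to $\Ord$ in
\cite[Corollary 3.5]{EH} under the additional hypothesis that these sequences
are definably well-ordered. Whether the definable version of
$\Ord\to(\Ord)^2_2$ fails in all models of $\ZFC$ is left open in
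\cite[Remark 3.6]{EH}. Theorem 3.1 shows that it does.

\head{3.3.~Theorem.}\textit{There is an $\mathcal L_{\infty,\omega}$-theory
$\Gamma$ of size $\Ord$, definable without parameters, whose set-sized
subtheories all have set models, but which has no definable model.}

\head{Proof.}Take a unary predicate $P$ and a constant $c_x$ for each set $x$.
Let $\Gamma:=\{\theta_\alpha:\alpha\in\Ord\}$, where
\[
\theta_\alpha:=\bigvee_{s\in T_\alpha}
\Bigl(\ \bigwedge_{x\in s}P(c_x)\ \wedge
\bigwedge_{x\in\V_\alpha\setminus s}\neg P(c_x)\Bigr).
\]
The constants of $\theta_\alpha$ are exactly the $c_x$ with $x\in\V_\alpha$.
So these sentences are distinct, and $\Gamma$ has size $\Ord$.

A set-sized subtheory is contained in $\{\theta_\alpha:\alpha<\beta\}$ for
some limit $\beta$. It holds in the structure with universe $\V_\beta$ that
interprets $P$ as $D_\beta$, and $c_x$ as $x$ for $x\in\V_\beta$.

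If $\mathcal N$ were a definable model of $\Gamma$, then
$A:=\{x:c_x^{\mathcal N}\in P^{\mathcal N}\}$ would be definable. The truth of
$\theta_\alpha$ in $\mathcal N$ says precisely that
$A\cap\V_\alpha\in T_\alpha$. The pairs $(\alpha,A\cap\V_\alpha)$ would
therefore form a definable cofinal branch of $\tau$, contrary to
Theorem 2.4.\done

This completes the proof of Theorem A. Finally we recover, again without
choice, the refinement \cite[Theorem 3.1]{EH} in which the tree is binary.

\head{3.4.~Corollary.}\textit{There is an $\Ord$-tree
$\sigma\subseteq{}^{<\Ord}2$, ordered by extension and definable without
parameters, that has no definable cofinal branch.}

\head{Proof.}Order the nodes $(\alpha,s)$ of $\tau$ first by $\alpha$, and
then by the least limit $\beta$ with $s=D_\beta\cap\V_\alpha$. This is a
set-like well-ordering, so it gives a parameter-free enumeration
$\langle t_\xi:\xi\in\Ord\rangle$ of $\tau$. Put $b:\delta\to2$ into $\sigma$
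iff there is a node $t$ of $\tau$, of level at least that of every $t_\xi$
with $\xi<\delta$, such that
\[
b(\xi)=1\quad\text{iff}\quad t_\xi\le_\tau t\qquad(\xi<\delta).
\]
Then $\sigma$ is closed under initial segments and has members of every
length, so it is an $\Ord$-tree.

Let $B:\Ord\to2$ be the union of a cofinal branch of $\sigma$, and let
$C:=\{t_\xi:B(\xi)=1\}$. Any two members of $C$ lie below a common node, so
$C$ is a chain. Given $\alpha$, take $\delta$ above the indices of all nodes of
level $\alpha$. A witness $t$ for $B\upharpoonright\delta\in\sigma$ has level
at least $\alpha$, so $C$ meets level $\alpha$. Thus $C$ is a cofinal branch of
$\tau$, and by Theorem 2.4, $B$ is not definable.\done

\end{document}
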